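\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem*{theoremA}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\sql}{\operatorname{sql}}
\newcommand{\sqw}{\operatorname{sqw}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Commutator width of simple amenable groups]
{Finitely generated simple amenable groups\\ of prescribed commutator width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $k\ge2$, a finitely generated infinite simple amenable
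group of commutator width exactly $k$ and square width exactly $2k$ is
constructed. In particular, the theorem that all elements of a non-abelian
finite simple group are commutators has no analogue, with any uniform bound,
for finitely generated simple amenable groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Alexey Muranov \cite{Mur07,Mur10} used small cancellation to construct
finitely generated simple groups of large \emph{commutator width} and large
\emph{square width}. In \cite{Mur10} he also arranged, by imposing further
relations, that stable commutator length vanish. In an amenable group stable
commutator length vanishes automatically. The present article shows that
finitely generated simple groups of large commutator and square widths can
be found among amenable groups, and it determines the widths of the
examples exactly.

\begin{definition}
Write $[x,y]=xyx^{-1}y^{-1}$. For an element $g$ of the derived subgroup
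$G'$ of a group $G$, the \emph{commutator length} $\cl_G(g)$ is the least
number of commutators with product $g$. Its supremum over $G'$ is the
\emph{commutator width} $\cw(G)$. The \emph{square length} $\sql_G$ and the
\emph{square width} $\sqw(G)$ are defined in the same way, with squares in
place of commutators.
\end{definition}

By a classical identity of Dyck, the word $[x,y]z^2$ is a product of three
squares. Consequently, in every group,
\begin{equation}\label{eq:dyck}
[x_1,y_1]\dotsm[x_j,y_j]\,z^2\quad\text{is a product of $2j+1$ squares.}
\end{equation}
See \cite{Cul} for the topological meaning of these notions.

Non-abelian finite simple groups have commutator width $1$, as conjectured
by Oystein Ore \cite{Ore} and proved by Martin Liebeck, Eamonn O'Brien, Aner
Shalev, and Pham Huu Tiep \cite{LOST}. Finitely generated simple groups can
have infinite, or arbitrarily large finite, commutator width \cite{Mur07}.
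Finitely presented simple groups of infinite commutator width were found by
Pierre-Emmanuel Caprace and Koji Fujiwara \cite{CF}. R\'emi Coulon,
Francesco Fournier-Facio, and Meng-Che Ho \cite{CFH} constructed simple
Tarski monsters with vanishing stable commutator length and with the same
positive theory as a non-abelian free group. All these infinite examples
owe their lower bounds to some form of negative curvature.

The first finitely generated infinite simple amenable groups are due to
Kate Juschenko and Nicolas Monod \cite{JM}. They are the derived subgroups
of topological full groups of minimal subshifts, studied earlier by Hiroki
Matui \cite{Mat}. Further examples were given by Volodymyr Nekrashevych
\cite{Nek18} and by Steffen Kionke and Eduard Schesler \cite{KS}, and a
finitely presented one appears in the preprint \cite{OAI}. As far as I know,
the literature contains no finitely generated simple amenable group which
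has been shown to have commutator width greater than~$1$.

\begin{definition}
Following \cite{BIP}, a \emph{conjugation-invariant norm} on $G$ is a class
function $\nu\colon G\to[0,\infty)$ which vanishes exactly at $1$ and
satisfies $\nu(g^{-1})=\nu(g)$ and $\nu(gh)\le\nu(g)+\nu(h)$.
\end{definition}

\begin{theoremA}
For every integer $k\ge2$, there exists a finitely generated infinite simple
group $G$ such that\textup:
\begin{enumerate}
\item $G$ is amenable,
\item $\cw(G)=k$,
\item $\sqw(G)=2k$,
\item every conjugation-invariant norm on $G$ is bounded.
\end{enumerate}
\end{theoremA}

The theorem does not provide a finitely generated simple amenable group of
\emph{infinite} commutator width, and I do not know whether one exists. The
lower bounds below are proved inside finite groups, and the commutator width
of a finite group is bounded in terms of its number of generators \cite{NS}.
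The infinite case therefore seems to require a different argument.

The idea of the construction is as follows. In a topological full group, a
long product of commutators can usually be shortened by cutting the space
into many small pieces and sharing the commutators among them. To prevent
this, a finite $2$-group is made to act on a Cantor set in such a way that
its restrictions to small pieces are, for most pieces, independent copies of
the group. The rank of a certain alternating form then grows in proportion
to the number of pieces, and the limiting ratio determines both widths.

Several ingredients are borrowed. Bounding commutator length by the rank of
an alternating form is classical, and commutator width of wreath products
was studied by Nikolay Nikolov \cite{Nik}. The $2$-group has a nowhere dense
fixed set of positive measure, a phenomenon used for other purposes by
Matthieu Joseph \cite{Jos}. Simplicity and finite generation come from a
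theorem of Nekrashevych \cite{Nek19}, and amenability from a criterion of
Juschenko, Nekrashevych, and Mikael de la Salle \cite{JNS}. The upper bounds
use displacement arguments of the kind found in \cite{DV,BIP}.

\section{The group}\label{sec:construction}

An integer $k\ge2$ is fixed throughout. All actions are on the left.

For a finite set $Y$, consider the pairs $(x,B)$, where $x\in\F_2^Y$ is a
column vector and $B$ is a $Y\times Y$ matrix over $\F_2$. They form a group
under
\begin{equation}\label{eq:law}
(x,B)(x',B')=(x+x',\ B+B'+xx'^{\,T}).
\end{equation}
Let $L(Y)$ be the subgroup generated by the \emph{standard generators}
$(e_y,0)$, $y\in Y$, where $(e_y)$ is the standard basis. The coordinates of
$\ell\in L(Y)$ are denoted by $x(\ell)$ and $B(\ell)$, and the \emph{length}
of $\ell$ is its word length in the standard generators. One has
$$
(x,B)^{-1}=(x,B+xx^T),\qquad
[(x,B),(x',B')]=(0,\ xx'^{\,T}+x'x^T).
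$$
The map $\ell\mapsto x(\ell)$ is onto $\F_2^Y$, and an alternating matrix of
rank $2j$ is a sum of $j$ matrices of the form $xx'^{\,T}+x'x^T$. This gives
the first of the following properties, and the other two are immediate.
\begin{itemize}
\item[(L1)] $L(Y)$ is a finite $2$-group. Its derived subgroup is central
and consists of the pairs $(0,B)$ with $B$ alternating. Each of these is a
product of at most $\abs Y/2$ commutators.
\item[(L2)] The rank of $B(\ell)$ is at most the length of $\ell$.
\item[(L3)] An injection $Y\to Y'$ induces an embedding $L(Y)\to L(Y')$.
\end{itemize}

Finite sets $Y_n$ and groups $L_n=L(Y_n)$ are now defined inductively. Put
$r=2k-2$ and $Y_0=\{1,\dotsc,r\}$. For $n\ge1$, choose an \emph{odd} integer
$$
m_n>2^nr\bigl(\abs{L_{n-1}}+2\bigr),
$$
and divide the set of \emph{digits} $D_n=\{0,\dotsc,m_n-1\}$ into three
classes:
\begin{enumerate}
\item the \emph{idle} digits $0$ and $m_n-1$;
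\item the \emph{moving} digits $1,\dotsc,\abs{L_{n-1}}$, which are
identified in some way with the elements of $L_{n-1}$;
\item the remaining digits, called \emph{copying}, whose set is denoted by
$E_n$.
\end{enumerate}
Put $Y_n=Y_{n-1}\times E_n$. For $d\in E_n$, let
$\iota_d\colon L_{n-1}\to L_n$ be induced by $y\mapsto(y,d)$. Let
$V_n=D_1\times\dotsb\times D_n$ be the set of \emph{vertices of level} $n$.
Its cardinality $M_n=m_1\dotsm m_n$ is odd.

The ratios $\abs{Y_n}/M_n=r\prod_{j\le n}\abs{E_j}/m_j$ decrease strictly to
a limit $\theta$. Since $\sum_j(1-\abs{E_j}/m_j)<1/r$,
\begin{equation}\label{eq:theta}
2k-3<\theta<2k-2.
\end{equation}

Let $\Omega_n=\prod_{j>n}D_j$ and $\Omega=\Omega_0$. For $\ell\in L_{n-1}$,
$d\in D_n$, and $\omega\in\Omega_n$, put
\begin{equation}\label{eq:recursion}
\ell(d\omega)=
\begin{cases}
d\,\omega&\text{if $d$ is idle},\\
(\ell d)\,\omega&\text{if $d$ is moving},\\
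d\;\iota_d(\ell)(\omega)&\text{if $d$ is copying}.
\end{cases}
\end{equation}
This recursion defines, for every $n$, an action of $L_n$ on $\Omega_n$ by
homeomorphisms. The action is faithful because of the moving digits. An
element of $L_n$ changes at most one digit of a given sequence, and this
digit is a moving one both before and after the change.

The wreath product $W_n=L_n\wr\Sym(V_n)$ acts faithfully on
$\Omega=V_n\times\Omega_n$. An element $w$ with \emph{permutation} $\pi_w$
and \emph{labels} $w_v\in L_n$, $v\in V_n$, acts by
$w(v\omega)=\pi_w(v)\,w_v(\omega)$. Elements with trivial permutation are
called \emph{base elements}, and $\Sym(V_n)$ is identified with the subgroup
of elements with trivial labels. By \eqref{eq:recursion},
$L_0=W_0\le W_1\le W_2\le\dotsb$. The union $W$ of this chain is locally
finite.

Identify $\Omega$ with $\varprojlim\Z/M_n\Z$ by means of
$d_1d_2\ldots\mapsto\sum_nd_nM_{n-1}$, where $M_0=1$, and let
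$t(\omega)=\omega+1$. The subgroup $\Z\subset\Omega$ consists of the
sequences whose digits are eventually all zero or eventually all maximal.
An element of $W$ changes only finitely many digits of each sequence, so it
preserves $\Z$.

Replacing the prefix $v\in V_n$ by another prefix of length $n$ is a power
of $t$ on $v\Omega_n$. Every integer has idle digits arbitrarily far out,
and the recursion \eqref{eq:recursion} stops at an idle digit. Hence
\begin{equation}\label{eq:local}
\text{near each point of $\Z$, each element of $W$ agrees with a power of $t$.}
\end{equation}

To obtain a finitely generated simple group, $\Omega$ is replaced by a
Toeplitz subshift. For $\omega\ne0$, let $z(\omega)$ be the number of initial
zeros of $\omega$, and let $\chi(\omega)\in\{0,1\}$ be its parity. The set
$$
X=\bigl\{\,(\omega,\xi)\in\Omega\times\{0,1\}^{\Z}\bigm|
\xi_j=\chi(\omega+j)\text{ whenever }\omega+j\ne0\,\bigr\}
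$$
is compact, and $t$ acts on it by adding $1$ to $\omega$ and shifting $\xi$.
The projection $p\colon X\to\Omega$ has one-point fibers over
$\Omega\setminus\Z$. Over $\omega\in\Z$ there are two points, distinguished
by their \emph{free symbol} $\xi_{-\omega}$, which $t$ preserves. Lift the
action of $W$ to $X$ by requiring that it also preserve the free symbol.

\begin{lemma}\label{lem:X}
The space $X$ is a Cantor set, $t$ acts on it minimally and expansively, and
$W$ acts on it by homeomorphisms.
\end{lemma}

\begin{proof}
By compactness, a point over $\Omega\setminus\Z$ has a basis of
neighborhoods of the form $p^{-1}(O)$ with $O$ open. Such points are dense
in $X$, since $\chi$ takes both values at non-integers arbitrarily close to
$0$. As every $t$-orbit is dense in $\Omega$, every $t$-orbit is dense in
$X$. An infinite minimal system has no isolated points, so $X$ is a Cantor
set.

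Let $\omega\ne\omega'$ and $n=z(\omega-\omega')$. Choose $j\in\Z$ with
$z(\omega+j)=n+1$. Then $z(\omega'+j)=n$, so
$\chi(\omega+j)\ne\chi(\omega'+j)$. Thus $\xi$ determines $\omega$, and
$(X,t)$ is a subshift.

The lift of an element of $W$ is continuous over $\Omega\setminus\Z$ by the
first sentence of the proof, and over $\Z$ by \eqref{eq:local}.
\end{proof}

Let $\Lambda$ be the finitely generated group $\langle t,L_0\rangle$ of
homeomorphisms of $X$. Let $F$ be its \emph{topological full group}, the
group of all homeomorphisms of $X$ which agree locally with elements of
$\Lambda$. Call $\sigma\in F$ a \emph{$3$-cycle with base} $A$ if
$\sigma^3=1$, the set $A$ is clopen (possibly empty), the sets $A$,
$\sigma A$, $\sigma^2A$ are disjoint, and $\sigma$ fixes every point outside
them. For the rest of the article, $G$ is the subgroup of $F$ generated by
all $3$-cycles.

\begin{proposition}\label{prop:simple}
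The group $G$ is finitely generated, infinite, and simple.
\end{proposition}

\begin{proof}
Nekrashevych \cite[Theorems 1.1 and 1.2, and Section 5]{Nek19} proved that if
a finitely generated group acts minimally and expansively on a Cantor set,
then the subgroup of its topological full group generated by the $3$-cycles
is simple and finitely generated. This applies to $\Lambda$ by
Lemma~\ref{lem:X}. The group $G$ is infinite because it contains
$\Alt(V_n)$ for every $n$.
\end{proof}

\section{Cylinders and finite approximations}\label{sec:cylinders}

For $v\in V_n$, the set $X_v=p^{-1}(v\Omega_n)$ is called a \emph{cylinder of
level} $n$. These cylinders are permuted by $W_n$ and by $\Lambda$. A
homeomorphism is \emph{supported on} $U\subset V_n$ if it fixes every point
outside $\bigcup_{v\in U}X_v$.

Let $W_n^+$ be the subgroup of those elements of $W_n$ whose permutation is
even and the product of whose labels lies in $L_n'$.

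\begin{lemma}\label{lem:plus}
For every $n\ge1$, $W_n\le F$ and $W_n^+\le G$.
\end{lemma}

\begin{proof}
Elements of $\Sym(V_n)$ are locally powers of $t$. Let
$y=(i,d_1,\dotsc,d_n)\in Y_n$. The $i$th standard generator of $L_0$, viewed
in $W_n$, fixes the vertex $d_1\dots d_n$ and has the label $(e_y,0)$ there.
Its restriction to this cylinder, extended by the identity, belongs to $F$.
These elements and $\Sym(V_n)$ generate $W_n$.

Since $G$ is normal in $F$, it contains the normal closure of $\Alt(V_n)$ in
$W_n$. Taking commutators of even permutations with base elements shows that
$G$ contains all base elements whose only nontrivial labels are $\ell$ and
$\ell^{-1}$. The commutator of $(\ell,\ell^{-1},1)$ and
$(\ell',1,\ell'^{\,-1})$ is $([\ell,\ell'],1,1)$. Together with $\Alt(V_n)$,
these elements generate $W_n^+$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $A\subset X$ be clopen and $f\in F$. There is a constant $C$ such that
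for every $n\ge1$\textup:
\begin{enumerate}
\item at most $C$ cylinders of level $n$ meet both $A$ and $X\setminus A$;
\item the image under $f$ of a cylinder of level $n$ meets at most $C$
cylinders of level $n$;
\item some element of $W_n$, all of whose labels have length at most $C$,
agrees with $f$ outside at most $C$ cylinders of level $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ is a subshift, membership in $A$ depends on finitely many symbols
$\xi_j$. The symbol $\xi_j$ is constant on $X_v$ unless
$v+j\equiv0\pmod{M_n}$. This proves (1). There is a finite clopen partition
of $X$ on each part of which $f$ agrees with an element of $\Lambda$, and
this proves (2).

Statement (3) holds for $t^{\pm1}$, which agrees with a cyclic permutation
of $V_n$ outside one cylinder. It holds for the standard generators of $L_0$
and their inverses, whose labels in $W_n$ have length at most $1$. It passes
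to products, with the constants added, so it holds on $\Lambda$. By (1), a
general $f$ therefore agrees, on each cylinder of level $n$ with a bounded
number of exceptions, with an element of $W_n$ whose labels have bounded
length. Distinct non-exceptional cylinders have distinct images. Extend this
partial permutation of $V_n$ to a permutation, and put trivial labels at the
exceptional vertices.
\end{proof}

\begin{lemma}\label{lem:split}
For every $g\in G$ there are constants $N$ and $C$ such that, for every
$n\ge1$,
$$
g=s_1\dotsm s_N\,w,
$$
where $w\in W_n^+$ and $s_1,\dotsc,s_N$ are $3$-cycles supported on a set
$U\subset V_n$ with $\abs U\le C$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $3$-cycle with base $A$. Let $A'$ be the union of those
cylinders of level $n$ which lie in $A$ and on which both $\sigma$ and
$\sigma^2$ agree with elements of $W_n$. Then $\sigma=\sigma''\sigma'$, where
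$\sigma'$ and $\sigma''$ are the $3$-cycles with bases $A'$ and
$A\setminus A'$ obtained by restricting $\sigma$. The element $\sigma'$ lies
in $W_n$. It lies in $W_n^+$ because $\sigma'^{\,3}=1$ and $W_n/W_n^+$ is a
$2$-group. By Lemma~\ref{lem:approx}, $\sigma''$ is supported on a number of
vertices bounded independently of $n$.

Write $g=\sigma_1\dotsm\sigma_N$ as a product of $3$-cycles, split each
factor in this way, and move all the $\sigma_i'$ to the right. This replaces
each $\sigma_i''$ by a $W_n$-conjugate, which is supported on equally many
vertices.
\end{proof}

\section{Technical lemmas}\label{sec:technical}

The Rank Lemma will give the lower bounds on the widths. The other two
lemmas of this section will give the matching upper bounds.

Let $Y$ and $V$ be finite sets. For $w\in L(Y)\wr\Sym(V)$, put
$$
\beta(w)=\sum_{v\in V}B(w_v),\qquad
S(w)=\{\,v\in V\mid\pi_w(v)\ne v\text{ or }w_v\ne1\,\}.
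$$
A matrix is said to be \emph{carried} by a subspace $Z\subset\F_2^Y$ if it is
a sum of matrices $xx'^{\,T}$ with $x,x'\in Z$. Its rank is then at most
$\dim Z$.

\begin{lemma}[Rank Lemma]\label{lem:rank}
If $w$ is a product of $s\ge2$ squares in $L(Y)\wr\Sym(V)$, then
$$
\rk\beta(w)\le(s-2)\abs V+4\abs{S(w)}.
$$
\end{lemma}

\begin{proof}
Let $w=u_1^2\dotsm u_s^2$, let $\pi_i$ be the permutation of $u_i$, and put
$S=S(w)$. The matrix $\beta(w)$ is the sum of the contributions of the
orbits of $\langle\pi_1,\dotsc,\pi_s\rangle$, and an orbit disjoint from $S$
contributes zero. So it may be assumed that there is only one orbit and that
$S\ne\varnothing$.

Form the connected graph with vertex set $V$ which has, for each $i$ and $v$,
an edge $(i,v)$ from $v$ to $\pi_i(v)$ with the label $(u_i)_v$. Conjugating
all the $u_i$ by a base element $b$ replaces this label by
$b_{\pi_i(v)}(u_i)_vb_v^{-1}$. Choose $b$ so that all edges of some spanning
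tree get trivial labels.

This conjugation leaves $S$ unchanged and replaces $w_v$ by
$b_{\pi_w(v)}w_vb_v^{-1}$. Expand these products by \eqref{eq:law} and sum
over $v\in S$. The terms $B(b_v)$ cancel in pairs, because $\pi_w$ permutes
$S$. So $\beta(w)$ changes by a matrix carried by the span of the vectors
$x(b_v)$ and $x(w_v)$, $v\in S$, whose rank is at most $2\abs S$. It remains
to prove that $\rk\beta(w)\le(s-2)\abs V+2\abs S$ when the tree has trivial
labels.

The label $w_v$ is the product of the edge labels along the path $P_v$ which
starts at $v$, follows two edges of index $s$, then two edges of index $s-1$,
and so on. Each edge is traversed exactly twice by the whole family
$(P_v)_{v\in V}$. Hence the $B$-coordinates of the edge labels cancel in
$\beta(w)$, and $\beta(w)$ is carried by the span $Z$ of their
$x$-coordinates.

Consider the $\F_2$-space with basis the $s\abs V$ edges, and its linear map
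onto $Z$ which sends each edge to the $x$-coordinate of its label. The kernel
contains the $\abs V-1$ edges of the tree and the $\abs V-\abs S$ closed
paths $P_v$, $v\notin S$.

These vectors are linearly independent. Indeed, a sum of closed paths which
is supported on a tree is zero, so it suffices to consider a relation
$\sum_{v\in T}P_v=0$ with $T\subset V\setminus S$. The edges of index $s$ in
this relation show that $\pi_s(T)=T$. The edges of index $s-1$ then show
that $\pi_{s-1}(T)=T$, and so on. Thus $T$ is a proper invariant subset of
$V$, and it is empty. Therefore
$$
\dim Z\le s\abs V-(\abs V-1)-(\abs V-\abs S)\le(s-2)\abs V+2\abs S.
$$
This completes the proof.
\end{proof}

A \emph{full cycle} on a finite set is a permutation with a single orbit. It
is well known that every even permutation is a product of two full cycles,
see \cite{Ber}. A version with some control on one factor is needed here.

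\begin{lemma}[Cycle Lemma]\label{lem:cycle}
Let $\pi$ be an even permutation of a finite set $V$, let $U\subset V$, and
let $N\ge0$ be an integer with $\abs V\ge(N+1)\abs U+2$. Then $\pi=cd$ for
some full cycles $c$ and $d$ such that the sets $U,cU,\dotsc,c^NU$ are
pairwise disjoint.
\end{lemma}

\begin{proof}
Let $x,y\in V$ satisfy $y\notin\{x,\pi(x)\}$, and put $y'=\pi^{-1}(y)$. The
permutation $\pi'=(x\ y)\,\pi\,(x\ y')$ is even and fixes $x$. Say that the
permutation $\pi'$ of $V\setminus\{x\}$ is obtained by \emph{deleting $x$ at
$y$}. If $\pi'=c'd'$ with full cycles $c',d'$ on $V\setminus\{x\}$, then
$c=(x\ y)\,c'$ and $d=d'\,(x\ y')$ are full cycles on $V$ and $\pi=cd$.
Moreover, $c$ arises from $c'$ by inserting $x$ immediately before $y$.

For each $u\in U$ in turn, delete $N$ points at $u$, all of them outside $U$.
This is possible because, before each deletion, at least two points outside
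$U$ remain and at most one of them is forbidden. Call the resulting
permutation $\pi''$.

Further deletions reduce $\pi''$ to the identity on a two-point set, which is
a product of two full cycles. Hence so is $\pi''$. After the first
$N\abs U$ deletions are undone, every $u\in U$ is immediately preceded in $c$
by $N$ points not in $U$. This is the required property.
\end{proof}

\begin{lemma}[Decomposition Lemma]\label{lem:decomp}
For every $g\in G$ there is a constant $C$ such that, for all sufficiently
large $n$,
$$
g=z_0\,c_1\,c_2\,z_1,
$$
where, for some $T\subset V_n$ with $\abs T\le C$\textup:
\begin{enumerate}
\item $c_1$ and $c_2^{-1}$ are conjugate in $G$ to one and the same full
cycle $c\in\Alt(V_n)$;
\item $z_0$ is the commutator of two elements of $G$ supported on $T$;
\item $z_1$ is a product of $k-1$ commutators of base elements of $W_n^+$
supported on $V_n\setminus T$.
\end{enumerate}
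\end{lemma}

\begin{proof}
Write $g=s_1\dotsm s_Nw$ and take $U$ as in Lemma~\ref{lem:split}. For large
$n$, the Cycle Lemma provides a full cycle $c\in\Sym(V_n)$ such that
$c^{-1}\pi_w$ is a full cycle and $U,cU,\dotsc,c^NU$ are disjoint. Since
$M_n$ is odd, $c\in\Alt(V_n)\le G$.

\emph{The factors $z_0$ and $c_1$.} Put
$$
z_0=\prod_{j=1}^{N}c^js_jc^{-j},\qquad
b=\prod_{j=0}^{N-1}c^j(s_{j+1}\dotsm s_N)c^{-j},\qquad
c_1=bcb^{-1}.
$$
In each of the two products the factors have disjoint supports. Comparing
the two sides over each set $c^jU$ gives $[b,c]=z_0^{-1}s_1\dotsm s_N$. Hence
$$
g=z_0\,c_1\,(c^{-1}w).
$$

The element $z_0$ is a $3$-cycle, say with base $A$, supported on
$U'=cU\cup\dotsb\cup c^NU$. For large $n$ there are
$\tau_1,\tau_2\in\Sym(V_n)$ such that $U'$, $\tau_1U'$, $\tau_2U'$ are
disjoint. Let $T$ be the union of these three sets. The five disjoint copies
$A$, $z_0A$, $z_0^2A$, $\tau_1A$, $\tau_2A$ of $A$ determine a homomorphism
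$\Alt(5)\to G$ whose image contains $z_0$ and is supported on $T$. Every
element of $\Alt(5)$ is a commutator, so (2) holds.

\emph{The factor $z_1$.} The element $c^{-1}w$ lies in $W_n^+$, and its
permutation is a full cycle. The product $\lambda$ of its labels around this
cycle lies in $L_n'$. By (L1), $\lambda$ is a product of at most
$\abs{Y_n}/2$ commutators. Choose distinct vertices $v',v''\notin T$. By
\eqref{eq:theta}, for large $n$,
$$
\abs{Y_n}/2\le(k-1)\bigl(M_n-\abs T-2\bigr).
$$
So these commutators can be shared among the vertices outside
$T\cup\{v',v''\}$, with at most $k-1$ at each. This gives an element
$$
z_1=[\alpha_1,\gamma_1]\dotsm[\alpha_{k-1},\gamma_{k-1}],
$$
where the $\alpha_i$ and $\gamma_i$ are base elements supported on the
complement of $T\cup\{v',v''\}$, and the labels of $z_1$ are central with
product $\lambda$. Change the label of $\alpha_i$ at $v'$ and that of
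$\gamma_i$ at $v''$ so that $\alpha_i,\gamma_i\in W_n^+$. The commutators are
not affected, so (3) holds.

\emph{The factor $c_2$.} Put $c_2=c^{-1}wz_1^{-1}$. Its permutation is a full
cycle, and the product of its labels around this cycle is $1$. Hence a base
element conjugates it into $\Sym(V_n)$, and $c_2=ac^{-1}a^{-1}$ for some
$a\in W_n$. It remains to bring $a$ into $G$ by multiplying it on the right
by elements which commute with $c$.

Constant base elements commute with $c$. Since $M_n$ is odd and $L_n/L_n'$ is
a $2$-group, multiplication by one of them puts the product of the labels of
$a$ into $L_n'$. If $\pi_a$ is even, then now $a\in W_n^+\le G$.

Otherwise $a=a'\tau$ with $a'\in W_n^+$ and $\tau\in\Sym(V_n)$ a
transposition. Let $\kappa\in\Sym(V_{n+1})$ exchange the two idle digits in
position $n+1$. It commutes with $c$. As a permutation of $V_{n+1}$,
$\tau\kappa$ is a product of $m_{n+1}+M_n$ transpositions, so it is even.
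Thus $a\kappa\in G$, and (1) holds.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Amenability will be deduced from the following criterion.

\begin{theorem}[{\cite[Theorem 3.1]{JNS}}]\label{thm:JNS}
Let $\Gamma$ be a finitely generated group of homeomorphisms of a space $X$,
and let $\mathcal H$ be a groupoid of germs of homeomorphisms of $X$. Call a
point singular if some element of $\Gamma$ has a germ at it which is not in
$\mathcal H$. Assume that\textup:
\begin{enumerate}
\item the group of homeomorphisms all of whose germs lie in $\mathcal H$ is
amenable;
\item each element of $\Gamma$ has only finitely many germs outside
$\mathcal H$;
\item the Schreier graph of the $\Gamma$-orbit of each singular point is
recurrent;
\item for each point, the group of germs at this point of the elements of
$\Gamma$ fixing it is amenable.
\end{enumerate}
Then $\Gamma$ is amenable.
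\end{theorem}

\begin{proposition}\label{prop:amenable}
The group $G$ is amenable.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:JNS} to $G$ and the groupoid $\mathcal H$ of germs of
$W$ on $X$.

(1) Take finitely many homeomorphisms which agree locally with elements of
$W$. There are $n$ and a finite clopen partition of $X$ on each part of which
they agree with elements of $W_n$. As $W_n$ is finite, the partition may be
taken $W_n$-invariant. The homeomorphisms which agree on each part with an
element of $W_n$ then form a finite group. So the group in (1) is locally
finite.

(2) The germ of $t$ lies in $\mathcal H$ except at the two points over $-1$,
and $L_0\le W$. Hence each element of $\Lambda$, and so each element of $F$,
has finitely many germs outside $\mathcal H$. All singular points lie over
$\Z$.

(3) The projection $p$ identifies the $\Lambda$-orbit of a singular point
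with $\Z$. The interval $I_n=\{-M_n,\dotsc,M_n-1\}$ consists of the sequences
whose digits after the $n$th are all zero or all maximal. It is
$L_0$-invariant, because idle digits are never changed, and each of
$t^{\pm1}$ takes only one of its points outside. Thus, for every $f\in F$,
the numbers $\abs{fI_n\setminus I_n}$ are bounded. The Schreier graph of the
$G$-orbit is therefore exhausted by finite sets with edge boundaries of
bounded size. Along a subsequence these boundaries are disjoint, so the
graph is recurrent by the Nash-Williams criterion \cite[Section 2.5]{LP}.

(4) By \eqref{eq:local}, at a point over $\Z$ every germ of $F$ is the germ
of a power of $t$. Since $t$ has no periodic points, the group in (4) is
trivial there. At any other point all germs of $F$ lie in $\mathcal H$, so
the group in (4) is a subquotient of $W$ and is locally finite.
\end{proof}

\begin{proposition}\label{prop:lower}
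There is $g\in G$ with $\sql_G(g)\ge2k$ and $\cl_G(g)\ge k$.
\end{proposition}

\begin{proof}
By \eqref{eq:theta}, there is $q\ge1$ such that
\begin{equation}\label{eq:q}
\theta>2k-3+\frac4{M_q}.
\end{equation}
Since $r$ is even, so is $\abs{Y_q}$, and there is an invertible alternating
$Y_q\times Y_q$ matrix $J$. Let $g\in W_q$ be the base element with the label
$(0,J)$ at one vertex $v_0$ and trivial labels elsewhere. By
Lemma~\ref{lem:plus}, $g\in G$.

For $n>q$, regard $g$ as an element of $W_n$. By \eqref{eq:recursion}, its
nontrivial labels are at the vertices $v_0d_{q+1}\dots d_n$ in which all the
$d_j$ are copying. The $B$-coordinate of such a label is a copy of $J$ in the
rows and columns $Y_q\times\{(d_{q+1},\dotsc,d_n)\}$. These blocks partition
$Y_n$. Hence, in $W_n$,
$$
\rk\beta(g)=\abs{Y_n},\qquad\abs{S(g)}\le M_n/M_q.
$$

Suppose that $g=f_1^2\dotsm f_{2k-1}^2$ with $f_i\in G$. In what follows,
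``bounded'' and $O(1)$ refer to bounds independent of $n$. Approximate each
$f_i$ by $u_i\in W_n$ as in Lemma~\ref{lem:approx}(3), and put
$w=u_1^2\dotsm u_{2k-1}^2$. The labels of $w$ have bounded length, and $w$
agrees with $g$ outside a bounded number of cylinders of level $n$.

Since $L_n$ acts faithfully on $\Omega_n$, the permutations and labels of $w$
and $g$ differ only at a bounded number of vertices $v$. At these vertices,
$B(w_v)$ has bounded rank by (L2), and $B(g_v)$ has rank at most $\abs{Y_q}$.
Thus
$$
\rk\beta(w)\ge\abs{Y_n}-O(1),\qquad\abs{S(w)}\le M_n/M_q+O(1).
$$
The Rank Lemma gives
$$
\abs{Y_n}\le(2k-3)M_n+4M_n/M_q+O(1).
$$
Dividing by $M_n$ and letting $n$ tend to infinity contradicts \eqref{eq:q}.
So $g$ is not a product of $2k-1$ squares. By \eqref{eq:dyck} with $z=1$, it
is not a product of $k-1$ commutators either.
\end{proof}

\begin{proposition}\label{prop:upper}
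Every element of $G$ is a product of $k$ commutators and a product of $2k$
squares.
\end{proposition}

\begin{proof}
By the Decomposition Lemma, every $g\in G$ is conjugate in $G$ to an element
$(z_1z_0)(c_1c_2)$. The entries of the commutator $z_0$ commute with those of
the $k-1\ge1$ commutators forming $z_1$, because their supports are disjoint.
So $z_0$ can be merged with one of them, and $z_1z_0$ is a product of $k-1$
commutators in $G$.

Since $c_2$ is conjugate in $G$ to $c_1^{-1}$, the product $c_1c_2$ is a
commutator. Hence $\cl_G(g)\le k$. Both $c_1$ and $c_2$ have odd order, so
they are squares. By \eqref{eq:dyck}, $\sql_G(g)\le(2k-1)+1=2k$.
\end{proof}

\begin{proposition}\label{prop:norms}
Every conjugation-invariant norm $\nu$ on $G$ is bounded.
\end{proposition}

\begin{proof}
Fix a set $R\subset V_1$ of $(m_1-1)/2$ vertices and $f\in\Alt(V_1)$ with
$fR\cap R=\varnothing$. If $x,y\in G$ are supported on $R$, then
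$[x,y]=[[x,f],y]$, so $\nu([x,y])\le4\nu(f)$. Call a commutator \emph{small}
if its entries lie in $G$ and are supported on a common set of at most
$M_n/3$ vertices of some level $n$. Such a set can be moved by $\Alt(V_n)$
into the set of vertices beginning with a digit from $R$. Hence every small
commutator has norm at most $4\nu(f)$.

Let $g=z_0c_1c_2z_1$ be as in the Decomposition Lemma, with $n$ large. The
commutator $z_0$ is small. The full cycle $c$ is a product of four cycles of
odd lengths between $5$ and $M_n/3$. Each of these is a commutator in the
alternating group of its support \cite{Ore}, and so is a small commutator.

Finally, divide $V_n$ into four nearly equal parts. Each commutator in $z_1$
is the product of four commutators of base elements, one supported on each
part. As in the proof of Lemma~\ref{lem:decomp}, their entries can be brought
into $W_n^+$ by using two more vertices, and these commutators are then
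small. Altogether, $g$ is a product of at most $1+8+4(k-1)$ small
commutators, and $\nu(g)\le(16k+20)\nu(f)$.
\end{proof}

Propositions \ref{prop:simple}, \ref{prop:amenable}, \ref{prop:lower},
\ref{prop:upper}, and \ref{prop:norms} together prove the main theorem.

\end{document}
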